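# Realizing Seifert-fibered surgeries by primitive/Seifert-fibered knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greene proved that Berge's doubly primitive knots yield every lens space obtainable by integral surgery on a knot in $S^3$. We prove the analogous statement for Dean's primitive/Seifert-fibered knots and the Seifert-fibered spaces that double cover alternating Montesinos links. These include all small Seifert-fibered spaces whose Euler number is at least 2 in absolute value. If such a space is an integral surgery on a knot, then it is the same surgery on a knot with the same Alexander polynomial that is primitive/Seifert-fibered, a torus knot, or a satellite of a torus knot.

## 1 Introduction

Let $K$ lie on a genus two Heegaard surface of $S^3$. It is *primitive* in one of the handlebodies if attaching a 2-handle along it produces a solid torus. It is *Seifert-fibered* there if the result fibers over the disk with two exceptional fibers. Berge [3] observed that doubly primitive knots have lens space surgeries. Dean [4] introduced the primitive/Seifert-fibered (P/SF) knots and used them to realize every triple of multiplicities containing a coprime pair.

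How much of Seifert-fibered surgery does Dean's construction account for? It does not account for every knot [11]. One may still ask whether it accounts for the manifolds. For Berge's construction and lens spaces, this is the realization problem solved by Greene [5].

Beyond lens spaces, the integral realization problem has been treated for special base orbifolds, notably for prism manifolds [2] and Nil manifolds [15]. For non-integral slopes, McCoy [12] solved it for double branched covers of alternating links, and Issa and McCoy [10] for a large class of small Seifert-fibered spaces. Integral slopes are the ones expected to matter for hyperbolic knots, and Baker, Kegel and McCoy [1] have shown that they behave differently.

### 1.1 Seifert-fibered spaces obtained by integral surgery

For rational numbers $r_i\in(0,1)$, let $Y(b;r_1,\dots,r_k)$ be the result of $-b$ surgery on an unknot and $-1/r_i$ surgery on $k$ of its meridians. Reversing orientation gives $Y(k-b;1-r_1,\dots,1-r_k)$. We call this space *alternating* if $b\ge k$ or $b\le 0$. It is then the double branched cover of an alternating Montesinos link.

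For each choice of the $r_i$, all but $k-1$ values of $b$ give alternating spaces. In particular, a small Seifert-fibered space is alternating whenever its Euler number is at least 2 in absolute value.

**Theorem.** *Let $Y$ be an alternating Seifert-fibered space with $k\ge3$ exceptional fibers, and let $n=|H_1(Y)|$. The following are equivalent.*

1. *$Y$ is obtained by $+n$ surgery on a knot $K\subset S^3$.*
2. *The Goeritz lattice of $Y$ is a changemaker lattice.*
3. *$Y$ is obtained by $+n$ surgery on a knot $K_0\subset S^3$ such that either*
   - *(a) $k=3$ and $K_0$ is primitive/Seifert-fibered with surface slope $n$, or*
   - *(b) $k\le4$ and $K_0$ is a torus knot or a satellite of a torus knot.*

*Given $K$ as in* (1), *one can choose $K_0$ with the same Alexander polynomial.*

Negative slopes are covered by reversing orientation. The implication (1)⇒(2) is Greene's. The theorem does not identify $K$ itself, and we do not treat the range $0<b<k$.

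The proof involves no enumeration of lattices. In Section 2 we show that the first coordinate of a changemaker embedding is a sum of at most two edges of the Tait graph, and that the last coordinate is a single edge. In Section 3 we construct Floer simple knots representing such sums. In Section 4 we prove by induction on the last coordinate that these knots have $S^3$ surgeries. In Section 5 we place the dual knots in primitive/Seifert-fibered position.

The strategy of starting from a Floer simple knot with an L-space homology sphere surgery is due to Rasmussen [19] and Hedden [9]. Lemma 2.3 is an integral counterpart of McCoy's marker vertices [12], and our use of edge orientations follows Greene [6]. Floer homology is taken over $\mathbb F_2$.

## 2 Changemaker lattices of graphs

### 2.1 Graphs and double branched covers

Let $H$ be a connected plane graph, possibly with loops and multiple edges. Let $\Lambda=\Lambda(H)$ be the group of integer functions on its vertices, modulo constants. For an oriented edge $\eta$, put $\varphi_\eta(x)=x(\text{head})-x(\text{tail})$. Give $\Lambda$ the norm
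$$|x|^2=\sum_\eta\varphi_\eta(x)^2 .$$
We regard $\Lambda^*$ as a subgroup of $\Lambda\otimes\mathbb Q$.

There is an alternating diagram whose black regions, white regions and crossings are the vertices, faces and edges of $H$. Let $Y(H)$ be its double branched cover, oriented to bound the Goeritz manifold $X(H)$ with intersection form $-\Lambda$. We call $\Lambda$ the *Goeritz lattice*.

The group $H_1(Y(H))=\Lambda^*/\Lambda$ has order $\tau(H)$, the number of spanning trees, and its linking form is $x\cdot x'$ modulo $\mathbb Z$. By [17, Proposition 3.3 and Theorem 3.4], $Y(H)$ is an L-space. Its $\mathrm{Spin}^c$ structures are the characteristic covectors modulo $2\Lambda$, and
$$d(Y(H),[\chi])=\tfrac14\big(\operatorname{rank}\Lambda-m(\chi)\big),\qquad m(\chi)=\min_{x\in\Lambda}|\chi+2x|^2. \tag{2.1}$$
The class of $w\in\Lambda^*$ acts by adding $2w$.

A small ball around the crossing $\eta$ lifts to a solid torus $V_\eta$. Its core $c_\eta$ is the lift of the vertical arc joining the two strands, and it represents $\pm\varphi_\eta$. Refilling $V_\eta$ gives $Y(H/\eta)$ and $Y(H\setminus\eta)$. The three filling slopes are pairwise at distance one.

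**Definition 2.1.** A vector $\sigma=(\sigma_0,\dots,\sigma_N)\in\mathbb Z^{N+1}$ is a *changemaker* if $\sigma_0=1$ and $\sigma_{j-1}\le\sigma_j\le 1+\sum_{i<j}\sigma_i$ for all $j\ge1$. A *changemaker lattice* is one of the form $\sigma^\perp$.

For each $j$ we can then fix $A_j\subset\{0,\dots,j-1\}$ with $\sum_{i\in A_j}\sigma_i=\sigma_j-1$. Writing $e_A=\sum_{i\in A}e_i$, the vectors
$$u_j=e_j-e_{A_j}-e_0\qquad(1\le j\le N)$$
form a basis of $\sigma^\perp$. This lattice has no vectors of norm one.

**Theorem 2.1** (Greene [7]). *Suppose that $H$ has no bridges and $Y(H)=S^3_n(K)$ with $n>0$. Glue $X(H)$ to the trace of the surgery. Up to sign, the intersection lattice of the resulting closed manifold is $\mathbb Z^{N+1}$. The capped Seifert surface represents a changemaker $\sigma$ with $|\sigma|^2=n$ and $\Lambda(H)=\sigma^\perp$. Moreover, $\sigma$ determines the Alexander polynomial of $K$.*

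For the rest of this section, assume $\Lambda(H)=\sigma^\perp$ for a changemaker $\sigma$, and put $n=|\sigma|^2$. Let $y\in\Lambda^*$ be the orthogonal projection of $e_0$. Thus
$$y\cdot x=x_0,\qquad |y|^2=1-1/n .$$

### 2.2 The first coordinate

**Lemma 2.2.** *Every characteristic covector $\chi$ satisfies $|m(\chi-2y)-m(\chi)|<8$.*

*Proof.* Take $\chi$ shortest in its class. Since $\Lambda$ is primitive in $\mathbb Z^{N+1}$, $\chi$ is the projection of a vector $c$ with odd coordinates. After adding a multiple of $2\sigma$, we may assume that $j=c\cdot\sigma$ lies in $(0,2n]$.

Let $i$ be the first index with $c_i>0$, and put $c'=c-2e_i+2e_{A_i}$. No coordinate increases in absolute value, and $c'\cdot\sigma=j-2$. The projection of $c'$ lies in $\chi-2y+2\Lambda$. Hence
$$m(\chi-2y)\le |c'|^2-\frac{(j-2)^2}{n}\le|\chi|^2+\frac{4(j-1)}n<m(\chi)+8 .$$
Applying this to $2y-\chi$ gives the opposite inequality. ∎

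**Lemma 2.3.** *We have*
$$\sum_\eta|\varphi_\eta(y)|<2+|y|^2. \tag{2.2}$$
*Consequently $y$ is a sum of at most two functionals $\varphi_\eta$ of oriented edges.*

*Proof.* Orient the edges so that $\varphi_\eta(y)\ge0$, and put $\chi=\sum\varphi_\eta$. This covector is characteristic. It is shortest in its class because
$$|\chi+2x|^2-|\chi|^2=4\sum\varphi_\eta(x)(\varphi_\eta(x)+1)\ge0 .$$
Lemma 2.2 now gives
$$8>|\chi|^2-|\chi-2y|^2=4(\chi\cdot y-|y|^2),$$
which is (2.2).

The identity $y=\sum\varphi_\eta(y)\varphi_\eta$ is a real solution, of cost less than 3, to a flow problem with integer demands and unit edge costs. Such a problem has an integral optimal solution. ∎

### 2.3 The last coordinate

**Lemma 2.4.** *If $N\ge1$, then some oriented edge $\varepsilon$ satisfies $\varphi_\varepsilon(x)=x_N$ for all $x\in\Lambda$.*

*Proof.* For $x\in\Lambda$, put $z=x+e_0$ and
$$q(x)=\sum_i z_i(z_i+1)-2=|x|^2+c\cdot x,\qquad c=(3,1,\dots,1).$$
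Since $z\cdot\sigma=1$, some $z_i$ is positive. So $q\ge0$, with equality exactly when one coordinate of $z$ is 1 and the others are 0 or $-1$. In that case $z_N\ne-1$, since $\sigma_N$ is the largest entry of $\sigma$. Thus $x_N\ge0$ on the zero set of $q$. This set contains $0,u_1,\dots,u_N$.

Apply $q\ge0$ to plus and minus the indicator function $1_R$ of a set $R$ of vertices. We find that $|c\cdot 1_R|$ is at most the number of edges leaving $R$. By the max-flow min-cut theorem, the edges can be oriented so that $c\cdot x=-\sum a_\eta\varphi_\eta(x)$ with $0\le a_\eta\le1$. Then
$$q=\sum_\eta\varphi_\eta(\varphi_\eta-a_\eta),$$
and each term is non-negative on $\Lambda$. An edge that is not a loop is nonzero on some $u_j$, so it has $a_\eta=1$.

The zero set of $q$ is therefore the set of lattice points in the polytope $P=\{0\le\varphi_\eta\le1\text{ for all }\eta\}$. Incidence matrices are totally unimodular, so the vertices of $P$ are lattice points. Hence $x_N\ge0$ on $P$.

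The face $x_N=0$ contains $0,u_1,\dots,u_{N-1}$, so it is a facet through the origin. It therefore lies in a hyperplane $\varphi_\varepsilon=0$, where $\varepsilon$ is not a loop. Both $\varphi_\varepsilon$ and $x_N$ vanish on $u_1,\dots,u_{N-1}$ and equal 1 on $u_N$. ∎

We will need to avoid one prescribed edge.

**Lemma 2.5.** *Suppose $N\ge1$ and $y=\psi+\varphi_\theta$, where $\psi$ is zero or the functional of an edge. After permuting $e_1,\dots,e_N$ in a way that fixes $\sigma$, we may take $\varepsilon\ne\theta$ in Lemma 2.4.*

*Proof.* Discard the loops, and suppose that $\theta$ is the only edge with functional $\pm x_N$. Since $H$ has no bridges, $N\ge2$. The graph $H/\theta$ has no loops, and its lattice is $(\sigma_0,\dots,\sigma_{N-1})^\perp$.

On this lattice $x_0=\psi$. So $\psi$ is the functional of an edge $\eta$, and its norm there is $1-1/\tau(H/\theta)$. By Kirchhoff's theorem, this norm is the proportion of spanning trees containing $\eta$. Thus exactly one spanning tree omits $\eta$.

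It follows that $H/\theta$, and hence $H$, has as many edges as vertices. Having no bridges, $H$ is a cycle. Then $n=N+1$ and $\sigma=(1,\dots,1)$. Interchange $e_{N-1}$ and $e_N$, and apply Lemma 2.4 again. ∎

## 3 Triangle curves

### 3.1 Definition and basic properties

In this section $H$ is any connected plane graph. Place the link in the projection sphere outside the crossing balls.

The preimage of this sphere cuts $Y(H)\setminus\bigcup\operatorname{int}V_\eta$ into four balls $C_1,C_2,C_3,C_4$, arranged cyclically around the preimage of the link. The pairs $C_1,C_2$ and $C_3,C_4$ meet along lifts of the black regions. The pairs $C_2,C_3$ and $C_4,C_1$ meet along lifts of the white regions. The covering involution exchanges $C_i$ and $C_{i+2}$, and it acts on $H_1$ by $-1$.

For black regions $v,v'$, let $J(v,v')$ run from $v$ to $v'$ along an unknotted arc in $C_3$ and return along an unknotted arc in $C_4$. With the usual identification of $H_1$, it represents the functional $x\mapsto x(v')-x(v)$. For white regions $f,f'$, define $J^*(f,f')$ in the same way, using $C_4$ and then $C_1$.

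If $v,v'$ are the ends of $\eta$, or $f,f'$ are its two sides, then the corresponding curve can be placed on $\partial V_\eta$ as a longitude. It is thus isotopic to $c_\eta$.

**Definition 3.1.** Let $p$ be a point of the link outside the crossing balls, between a black region $v$ and a white region $f$. Let $v'$ be any black region and $f'$ any white region. The *triangle curve* with data $(p,v',f')$ runs from $p$ to $v'$ in $C_3$, then to $f'$ in $C_4$, and back to $p$ in $C_1$, along three unknotted arcs. We also allow $C_2,C_1,C_4$ in place of $C_3,C_4,C_1$.

Pushing the first curve off $p$ into $C_4$ exhibits it as a band sum of $J=J(v,v')$ and $J^*=J^*(f,f')$, with the band near $p$. So it represents $[J]+[J^*]$. The second curve is a band sum of the reversed image of $J$ under the covering involution and the reverse of $J^*$. It represents $[J]-[J^*]$.

A triangle curve misses every $V_\eta$. It remains a triangle curve when we delete or contract an edge, keeping the graph connected, or subdivide an edge.

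### 3.2 Triangle curves are Floer simple

**Proposition 3.1.** *Every triangle curve $K'\subset Y(H)$ satisfies $\dim\widehat{HFK}(Y(H),K')=\tau(H)$. If every edge of $H$ is a loop or a bridge, then $K'$ is the unknot in $Y(H)=S^3$.*

*Proof.* We prove the second statement first, by induction on the number of edges. If there are no edges, slide the two points where $K'$ crosses regions until they are close to $p$. This makes $K'$ a small unknot.

Otherwise every crossing is nugatory, so the projection is a tree of circles and has at least two monogon regions. Choose a monogon $U$ whose boundary does not contain $p$, and let $\eta$ be its crossing. The two lifts of $U$ form a properly embedded disk $\Delta$ in the exterior of $V_\eta$. The curve $K'$ meets $\Delta$ only if $U=v'$ or $U=f'$. These regions have different colors, so there is at most one intersection point.

The slope $\partial\Delta$ corresponds to the smoothing that splits off the monogon. A twist along $\Delta$ therefore carries the filling that gives $Y(H)$ to the filling for the other smoothing. The twist preserves $K'$ up to isotopy, because $|K'\cap\Delta|\le1$. So we may remove $\eta$ and apply induction.

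For the first statement, let $\eta$ be neither a loop nor a bridge. Apply the surgery exact triangle for sutured Floer homology [8, Section 4] to the exterior of $K'$ with two meridional sutures. It gives
$$\dim\widehat{HFK}(Y(H),K')\le\dim\widehat{HFK}(Y(H/\eta),K')+\dim\widehat{HFK}(Y(H\setminus\eta),K').$$
By induction the right side is $\tau(H/\eta)+\tau(H\setminus\eta)=\tau(H)$. The reverse inequality holds for every knot, since $|H_1(Y(H))|=\tau(H)$. ∎

## 4 Surgery on triangle curves

Assume again that $\Lambda(H)=\sigma^\perp$ for a changemaker $\sigma$. Let $K'$ be a triangle curve representing $\pm y$. Since $|y|^2\equiv-1/n$ modulo $\mathbb Z$, there is a framing of $K'$ with rational self-linking $-1/n$. Surgery with this framing gives a homology sphere $M$, and $Y(H)$ is $+n$ surgery on the dual knot $K_0\subset M$.

**Lemma 4.1.** *$M$ is an L-space.*

*Proof.* Let $g$ be the genus of $K_0$. If $g=0$, then $M$ is a connected summand of the L-space $Y(H)$, and we are done.

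Suppose $g\ge1$. By Proposition 3.1, $K'$ is a Floer simple knot in an L-space. Ni and Wu [14, Proposition 5.1] compute the genus of such a knot:
$$1+\frac{2g-1}{n}=\max_{\mathfrak s}\big(d(Y(H),\mathfrak s+PD[K'])-d(Y(H),\mathfrak s)\big).$$
By (2.1) and Lemma 2.2, the right side is less than 2. Hence $n\ge2g$.

Every integer congruent to $\lfloor n/2\rfloor$ modulo $n$ now has absolute value at least $g$. By the adjunction inequality, the Floer homology of the 0-surgery on $K_0$ vanishes in the corresponding $\mathrm{Spin}^c$ structures. The integer surgery exact sequence [16, Theorems 7.1 and 9.19] then identifies $\widehat{HF}(M)$ with $\widehat{HF}(Y(H),\mathfrak s)$ for a single $\mathfrak s$. This group has dimension one. ∎

**Definition 4.1.** A triangle curve $K'$ is *adapted* to $\sigma$ if the following hold.

- The vertices $v$ and $v'$ are equal or adjacent.
- Either $f=f'$ and we put $\varphi=0$, or $f$ and $f'$ are the two sides of an edge $\theta$ and we put $\varphi=\varphi_\theta$. Here $\theta$ is oriented so that $\varphi_\theta$ is the contribution of $\pm J^*$ to $[K']$.
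- For a fixed sign, $x(v')-x(v)+\varphi(x)=\pm x_0$ for all $x\in\Lambda$.

**Theorem 4.2.** *If $K'$ is adapted to $\sigma$, then $M=S^3$.*

*Proof.* We use induction on $N$. If $N=0$, then $K'$ is an unknot in $S^3$ by Proposition 3.1, and there is nothing more to prove.

For $N\ge1$, choose $\varepsilon$ as in Lemma 2.4, with $\varepsilon\ne\theta$ by Lemma 2.5. For $j\ge0$, let $H_j$ be obtained by replacing $\varepsilon$ with a path of $j$ edges. Thus $H_0=H/\varepsilon$ and $H_1=H$.

The edges other than $\varepsilon$ contribute $\sum_{i<N}x_i^2$ to the norm. Using the edges of the path as new coordinates, we obtain
$$\Lambda(H_j)=(\sigma_0,\dots,\sigma_{N-1},\underbrace{\sigma_N,\dots,\sigma_N}_{j})^\perp .$$
This is a changemaker lattice of discriminant $n_j=n_0+j\sigma_N^2$.

The manifolds $Y(H_j)$ are the refillings of $V_\varepsilon$ along slopes $\mu+j\nu$, where $\mu$ is the contraction slope and $\nu$ is the deletion slope. Since $\varepsilon\neq\theta$, the curve $K'$ represents the first coordinate, up to sign, in each of them. In $Y(H_0)$ it is adapted.

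We claim that one framing of $K'$ works for all $j$. Fix the framing whose self-linking in $Y(H_0)$ is $-1/n_0$, and let $\lambda_j$ be its self-linking in $Y(H_j)$. The formula for the change of linking numbers under surgery shows that $n_j\lambda_j$ is an affine function of $j$. So for some constant $B$,
$$\lambda_j+\frac1{n_j}=\frac{Bj}{n_0+j\sigma_N^2}.$$
The left side is an integer for every $j\ge0$. The right side is bounded, and it is strictly monotone unless $B=0$. Hence $\lambda_j=-1/n_j$ for all $j$, proving the claim.

Let $M_j$ be the result of surgery on $K'\subset Y(H_j)$ with this framing. Each $M_j$ is an L-space homology sphere by Lemma 4.1, and $M_0=S^3$ by induction. The $M_j$ are therefore surgeries on a single knot $c\subset S^3$ along the slopes $\mu+j\nu$, where $\mu$ is its meridian. They are all homology spheres, so $\nu$ is the longitude and $M_j=S^3_{\pm1/j}(c)$.

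An L-space slope on a nontrivial knot has absolute value at least $2g-1\ge1$ [18, Corollary 1.4]. Since $M_2$ is an L-space, $c$ is the unknot. Thus $M=M_1=S^3$. ∎

## 5 Primitive/Seifert-fibered positions

We now specialize to an alternating Seifert-fibered space $Y$ with $k\ge3$ exceptional fibers.

Orient it temporarily so that $b\ge k$. Its Tait graph $G$ consists of two terminal vertices joined in parallel by $b-k$ single edges and by networks $N_1,\dots,N_k$. Each $N_i$ is built from one edge by successively adding edges in parallel or in series, the last step being in series. It is the Tait graph of a rational tangle $R_i$.

Draw the tangles side by side, with the terminals as the top and bottom regions. A parallel edge is then a crossing added on the left or right, and a series edge is a crossing added on the top or bottom.

For the original orientation, $Y=Y(H)$, where $H$ is $G$ or its planar dual. Its Goeritz lattice is $\Lambda(H)$. Reordering the tangles and flyping change neither $Y$ nor this lattice with its edge functionals.

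Assume that $\Lambda(H)=\sigma^\perp$ for a changemaker $\sigma$. By Lemma 2.3, either $y=\varphi_{\varepsilon_1}$ or $y=\varphi_{\varepsilon_1}+\varphi_{\varepsilon_2}$.

### 5.1 Locating the curve

The $b-k$ single crossings can be absorbed into any one tangle. So we may assume that one of the following holds.

- **(I)** The crossings $\varepsilon_i$ all lie in $R_1$, after absorbing the single crossings into $R_1$.
- **(II)** We have $\varepsilon_1\in N_1$ and $\varepsilon_2\in N_2$, the tangle $R_1$ is immediately to the left of $R_2$, and the single crossings are absorbed into $R_3$.

Divide $S^3$ into $k$ balls, one for each tangle. They lift to fibered solid tori $V_1,\dots,V_k$, and consecutive ones meet in vertical annuli. Filling each ball with concentric spheres as its tangle is built up gives a family of level tori in $V_i$.

**Lemma 5.1.** *The diagram can be drawn so that there is an adapted triangle curve $K'$ with the following properties. In case* (I), *$K'\subset V_1$. In case* (II), *$K'=\alpha_1\cup\alpha_2$, where $\alpha_i$ is a boundary-parallel arc in $V_i$ with endpoints in $V_1\cap V_2$. This arc is obtained from $c_{\varepsilon_i}$ by pulling a finger monotonically out through the level tori.*

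*Proof.* Flypes allow each crossing to be added on either of two opposite sides. In case (I), let $\varepsilon_1$ be the crossing that is added first. In both cases, add $\varepsilon_1$ on the right or bottom, and all later crossings of $R_1$ on the left or top. Then $\varepsilon_1$ touches the right and bottom regions of $R_1$, and each later crossing touches one of these two regions. In case (II), treat $R_2$ in the same way with left and right interchanged.

Thus some region $U$ touches all the $\varepsilon_i$. In case (II) it is the region between $R_1$ and $R_2$.

Let $v,v'$ be the ends of $\varepsilon_1$ in $H$, and let $f,f'$ be the sides of $\theta=\varepsilon_2$. If there is no $\varepsilon_2$, let $f=f'$ be a side of $\varepsilon_1$. We can name these regions so that $U$ is $v$ or $f$. Then $v$ and $f$ are adjacent along an arc of the link next to one of the $\varepsilon_i$, and we put $p$ on that arc. One of the two triangle curves with data $(p,v',f')$ has the required relative sign, and so is adapted.

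In case (I) this curve can be drawn in $V_1$. In case (II) it is a band sum of $c_{\varepsilon_1}$ and $c_{\varepsilon_2}$ along a band following a lift of an arc in $U$. Each $c_{\varepsilon_i}$ can be taken to lie on a level torus. The region $U$ meets every later level sphere in an arc, so the band can be made monotone in each $V_i$. Then $\alpha_i$ has a single critical point with respect to the levels and is boundary-parallel. ∎

### 5.2 Locating a core

Let $L_i$ be the lens space obtained by filling $V_i$ along the fiber slope. It is the double branched cover of the two-bridge link whose Tait graph $\bar N_i$ is obtained by identifying the terminals of $N_i$.

**Lemma 5.2.** *In case* (II), *for at least one $i\in\{1,2\}$, the knot $c_{\varepsilon_i}\subset L_i$ has solid torus exterior.*

*Proof.* In $\mathbb R^E$, where $E$ is the edge set, put $z=\varepsilon_1+\varepsilon_2$. Decompose it orthogonally as $z=I+\Theta$, with $I$ in the cut space of $G$ and $\Theta$ a circulation on $G$. Thus $I$ is the gradient of a real potential. Let $h$ be the difference of this potential between the terminals.

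The vector $(\varphi_\eta(y))_\eta$ is $I$ if $H=G$, and it is $\Theta$ if $H$ is the dual. Away from $\varepsilon_1$ and $\varepsilon_2$ we have $\Theta=-I$. Also $|y|^2=\varphi_{\varepsilon_1}(y)+\varphi_{\varepsilon_2}(y)$. In either case, (2.2) gives
$$\sum_{\eta\ne\varepsilon_1,\varepsilon_2}|I_\eta|<2. \tag{5.1}$$

Fix $i\in\{1,2\}$ and write $\varepsilon=\varepsilon_i$. The edges of $\bar N_i$ fall into twist regions $Z_1,\dots,Z_s$, numbered from the outside inward. These are alternately series and parallel classes, and $Z_1$ and $Z_s$ each have at least two edges. Crossing arcs in $Z_1$ and $Z_s$ are the upper and lower tunnels of the two-bridge link, which lift to cores of the genus one splitting of $L_i$. So suppose that $\varepsilon\in Z_j$ with $1<j<s$.

**Claim.** *There are two cycles and two cuts of $\bar N_i$, all containing $\varepsilon$, such that every other edge lies in at most two of these four sets. One of the cycles is a cycle of $N_i$.*

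Let $X$ and $O$ be the two-terminal networks formed by the twist regions inside and outside $Z_j$.

Suppose first that $Z_j$ is a series class. Then $Z_j$, $X$ and $O$ form a ring, and each of $X$ and $O$ contains two edge-disjoint paths between its terminals. Combining these paths with $Z_j$ gives two cycles. For the cuts, take $\varepsilon$ together with a cut of $X$, and $\varepsilon$ together with a cut of $O$.

One path in $O$ can be taken to be an edge of $Z_{j-1}$ that was added in parallel when $N_i$ was built. Such an edge exists: only the outermost edge of $N_i$ can become parallel through the identification of terminals, and $Z_1$ has at least two edges. The resulting cycle is a cycle of $N_i$.

Now suppose that $Z_j$ is a parallel class. Then $Z_j$, $X$ and $O$ are in parallel, and each of $X$ and $O$ has two disjoint cuts separating its terminals. Combining these cuts with $Z_j$ gives two cuts. For the cycles, take $\varepsilon$ together with a path in $X$, and $\varepsilon$ together with a path in $O$. The first is a cycle of $N_i$. This proves the claim.

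Along the cycle of $N_i$, the sum of $|I_\eta|$ over $\eta\ne\varepsilon$ is at least $|I_\varepsilon|$. Along the other cycle it is at least $|I_\var|-|h|$, where $I_\var=I_\varepsilon$. Each cut of $\bar N_i$ is a cut of $G$, and $\Theta$ is a circulation. So over each of the two cuts, the corresponding sum is at least $|\Theta_\varepsilon|=|1-I_\varepsilon|$. Adding the four inequalities and dividing by two gives
$$\sum_{\eta\in N_i\setminus\varepsilon_i}|I_\eta|\ \ge\ |I_\varepsilon|+|1-I_\varepsilon|-\tfrac12|h|\ \ge\ 1-\tfrac12|h| .$$

A path between the terminals in $N_3$ shows that $\sum_{\eta\in N_3}|I_\eta|\ge|h|$. If both $\varepsilon_1$ and $\varepsilon_2$ lay in interior twist regions, the sum in (5.1) would therefore be at least 2, a contradiction. ∎

### 5.3 Proof of the Theorem

The implication (3)⇒(1) is trivial, and (1)⇒(2) is Theorem 2.1.

Assume (2), and take $K'$ from Lemma 5.1. By Theorem 4.2, it is dual to $+n$ surgery on a knot $K_0\subset S^3$. Let $W$ be the closure of $Y\setminus V_1$ in case (I), and of $Y\setminus(V_1\cup V_2)$ in case (II). Then $W$ misses $K'$, so it embeds in the exterior of $K_0$.

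**$W$ has at least two exceptional fibers.** In this case $W$ is a nontrivial knot exterior in $S^3$. Being Seifert-fibered, it is a torus knot exterior and has exactly two exceptional fibers. Hence $k\le4$.

The knot $K_0$ lies in the complementary solid torus. It does not lie in a ball there, since otherwise $Y$ would be a connected summand of the irreducible manifold $V_1$ or $V_1\cup V_2$. So (b) holds.

**$W$ has one exceptional fiber.** Now $k=3$ and we are in case (II). By Lemma 5.2 we may assume, after interchanging indices if necessary, that $c_{\varepsilon_1}\subset L_1$ has solid torus exterior. Put
$$Q_i=V_i\setminus\operatorname{int}N(\alpha_i)\qquad(i=1,2).$$
These are genus two handlebodies, since the $\alpha_i$ are boundary-parallel.

Attach a 2-handle to $Q_1$ along the core of the annulus $V_1\cap V_3$. The result is the exterior of $\alpha_1$ in the punctured lens space $L_1$. By Lemma 5.1, this is the exterior of $c_{\varepsilon_1}$ in $L_1$, which is a solid torus. The annulus is therefore primitive in $Q_1$, and $Q'=Q_1\cup V_3$ is a genus two handlebody.

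The surgery on $K'$ is integral, so it glues the annulus around $\alpha_1$ to the annulus around $\alpha_2$. Thus $S^3=Q_2\cup Q'$ is a genus two Heegaard splitting. The knot $K_0$ is the core of the glued annulus, and its surface slope is the meridian of $K'$, namely $n$. Attaching a 2-handle along $K_0$ turns $Q_2$ into $V_2$ and turns $Q'$ into $V_1\cup V_3$. So $K_0$ is primitive/Seifert-fibered, and (a) holds.

**The Alexander polynomial.** Given $K$, use the changemaker $\sigma$ that Theorem 2.1 associates to it. For any knot with this surgery, the lattice of the closed manifold in that theorem is obtained from $\Lambda\oplus\langle n\rangle$ by gluing along the class of the dual knot. For $K_0$ this class is $\pm y$, so we recover the pair $(\mathbb Z^{N+1},\sigma)$. Hence $\Delta_{K_0}=\Delta_K$. ∎

The triples of multiplicities left open in [4] are those with no coprime pair. For these, alternative (b) cannot occur, since $W$ would be a torus knot exterior containing two of the exceptional fibers.

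**Corollary 5.3.** *Let $Y$ be an alternating small Seifert-fibered space with three exceptional fibers, no two of whose multiplicities are coprime. If $Y$ is an integral surgery on a knot in $S^3$, then it is the surface slope surgery on a primitive/Seifert-fibered knot.*

**Remarks.**

- Alternative (b) is needed, and four fibers occur. For $\sigma=(1,1,2,2,3,5,10)$, consider the vectors
$$e_2-e_3,\quad e_5-e_4-e_2,\quad e_6-2e_5,\quad e_0+e_1+e_4+e_5-e_6,$$
$$e_2+e_3-e_0-e_4,\quad e_4-e_2-e_0,\quad e_0-e_1 .$$
Their pairings identify $\sigma^\perp$ with the Goeritz lattice of $Y(-2;\frac12,\frac12,\frac13,\frac23)$. This space is therefore $144$ surgery on a satellite of a torus knot. Satellite knots with four-fiber surgeries were studied by Miyazaki and Motegi [13].
- Condition (2) is a finite check, since there are finitely many changemakers of norm $n$. By Lemma 2.3, only sums of at most two edges need to be considered as possible dual classes.

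**Note.** Does the equivalence of (1) and (3) hold for every Seifert-fibered L-space over $S^2$ with at least three exceptional fibers? When $0<b<k$, the space is no longer the double branched cover of an alternating Montesinos link, and the proofs of Lemmas 2.3 and 2.4 do not apply.
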